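\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\ct}{\mathcal H^f_\infty}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Log}{Log}

\title{\bf Catlin's conjecture, zero-one laws and\\ real denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the set of $x$ such that $\|\lambda_nx-\gamma\|<\psi_n$ for infinitely many $n$, where the $\lambda_n$ are real numbers and the $\psi_n$ are arbitrary. For rational $\gamma$ we find a series that takes over the role of Catlin's series. For every sequence $(\lambda_n)$ that grows at least like a positive power of $n$, it decides whether the Hausdorff $s$-measure of the set is zero or infinite, in a range of $s$ that always contains $(0,\frac12]$. No spacing or monotonicity is assumed. If $\lambda_n\gg n^{1+\ve}$, the criterion is exact for every dimension function above $r\log\log(1/r)$, and it governs Lebesgue measure up to an arbitrarily small power of a logarithm. For every irrational $\gamma$ we show that the Lebesgue zero-one law is false. Up to a null set, any measurable set occurs as the limsup set, even if the $\lambda_n$ lie in a translate of $\Z$.
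\end{abstract}

\tableofcontents

\section{Introduction}

Let $\lambda_n\ge2$ be real numbers tending to infinity, let $\psi_n\in[0,\frac12]$ and let $\gamma\in\R$. Writing $\|\cdot\|$ for the distance to the nearest integer, we consider the limsup set
\[
W:=\{x>0:\ \|\lambda_nx-\gamma\|<\psi_n\ \text{ for infinitely many }n\}.
\]

If the denominators $\lambda_n$ are distinct integers and $\gamma=0$, the size of $W$ is completely understood. Duffin and Schaeffer \cite{DS} showed that it is not determined by the convergence or divergence of $\sum\psi_n$. Catlin \cite{Cat} conjectured that $W$ is null or full according as
\begin{equation}\label{catlin}
\sum_{q=1}^\infty\varphi(q)\sup_{n:\ q\mid\lambda_n}\frac{\psi_n}{\lambda_n}
\end{equation}
converges or diverges. Koukoulopoulos and Maynard \cite{KM} proved this together with the Duffin--Schaeffer conjecture, and the Mass Transference Principle \cite{MTP} carries such statements over to Hausdorff measures. Beresnevich, Hauke and Velani \cite{BHV} extended the Duffin--Schaeffer theory to all rational $\gamma$, by means of a Borel--Cantelli lemma that yields full measure without a zero-one law. More recently, a proof of the weak inhomogeneous conjecture for all real $\gamma$ has been announced \cite{OAI}, while the coprime version has been disproved \cite{HL}.

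All of this concerns integer denominators. For real $\lambda_n$ there is no totient function and no greatest common divisor, and $W$ is not periodic. The analogue of a common factor is an \emph{approximate} relation $\lambda_n/d\approx\lambda_{n'}/d'$, and such relations need not be consistent with one another. Aistleitner, El-Baz and Munsch \cite{AEM}, whose theory of small gaps rests on \eqref{catlin}, ask how much of their reasoning can be transferred to real sequences. The closest earlier results are Harman's metrical theorems for real sequences \cite{Har97,Har}, and the work of Koukoulopoulos, Lamzouri and Lichtman \cite{KLL} on Erd\H os's integer dilation problem, in which the obstruction comes from exactly rational ratios. Our problem is also a form of the Haight--Weizs\"acker problem, which asks when infinitely many multiples of a typical real number fall into a given set. For general sets there is no zero-one law \cite{BM}, so one should expect to need a growth condition.

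\medskip
\textbf{Question:} \emph{What replaces Catlin's series for real denominators, and does $W$ still obey a zero-full law?}
\medskip

For rational shifts we identify the series and prove zero-full laws for Hausdorff measures. For irrational shifts we show that the Lebesgue zero-one law fails completely.

\section{New results on real denominators}

\subsection{Notation}

We write $|E|$ for Lebesgue measure and $\Log x=\max\{1,\log x\}$. The letters $p,p'$ denote primes. A \emph{dimension function} is a continuous increasing function $f:[0,\infty)\to[0,\infty)$ such that $f(0)=0$ and $f(r)/r$ is non-increasing. Such an $f$ is countably subadditive. The associated Hausdorff measure is $\cH^f$. The \emph{content} $\ct(E)$ is the infimum of $\sum f(|J|)$ over all countable covers of $E$ by open intervals $J$. For $f(r)=r^s$ we write $\cH^s$ and $\cH^s_\infty$.

Put $\rho_n=\psi_n/\lambda_n$, and for integers $1\le d\le\sqrt{\lambda_n}$ let
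\[
I_{n,d}:=\Big(\log\frac{\lambda_n}d-\rho_n,\ \log\frac{\lambda_n}d+\rho_n\Big).
\]
The \emph{level} of $I_{n,d}$ is $\lfloor\log(\lambda_n/d)\rfloor$. Let $L_k$ be the union of the finitely many $I_{n,d}$ of level $k$. For $\ve\ge0$ define
\begin{equation}\label{series}
S_\ve(f):=\sum_{k=1}^\infty\frac{e^k}{k^{1+\ve}}\,\ct(L_k),\qquad S(f):=S_0(f).
\end{equation}
Informally, the union over $d$ replaces the supremum in \eqref{catlin}, and the density $1/k$ of the primes near $e^k$ replaces $\varphi(q)/q$. For $m\in\N$ we use the growth condition
\begin{itemize}
\item[\bf(G$_m$)] \quad $\#\{n:\lambda_n\le X\}\ll X^{m-\kappa}$ \ for some $\kappa\in(0,1)$.
\end{itemize}
Thus $\lambda_n\gg n^{1+\ve}$ implies (G$_1$), and $\lambda_{n+1}-\lambda_n\gg1$ implies (G$_2$). Any sequence with $\lambda_n\gg n^\ve$ satisfies (G$_m$) for some $m$.

\subsection{Results for rational shifts}

\begin{theorem}[Catlin's conjecture for Hausdorff measures]\label{T1}
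Let $\gamma\in\Q$ and assume {\rm(G$_m$)}. Let $f$ be a dimension function such that $f(r)\gg r^s$ on $(0,1]$ for some $0<s<m/(2m-1)$. Then for every non-empty open interval $I\subset(0,\infty)$,
\begin{equation}\label{law}
\cH^f(W\cap I)=\begin{cases}0&\text{if }S(f)<\infty,\\ \infty&\text{if }S(f)=\infty.\end{cases}
\end{equation}
\end{theorem}

In particular, \eqref{law} holds for $\cH^s$ with $0<s\le\frac12$ whenever $\lambda_n\gg n^\ve$. This includes sequences such as $n^{1/100}$, which have far more terms below $X$ than there are integers. For sparser sequences we can get very close to Lebesgue measure.

\begin{theorem}\label{T2}
Let $\gamma\in\Q$ and assume {\rm(G$_1$)}. Then \eqref{law} holds for every dimension function such that $f(r)\gg r\Log\Log(1/r)$ on $(0,1]$.
\end{theorem}

\begin{theorem}[Lebesgue measure]\label{T3}
Let $\gamma\in\Q$ and assume {\rm(G$_1$)}. If $\sum_ke^k|L_k|/k<\infty$, then $W$ is null. If $\sum_ke^k|L_k|/k^{1+\ve}=\infty$ for some $\ve>0$, then $W$ has full measure.
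\end{theorem}

Keeping only the intervals with $d=1$ gives an analogue of the weak Duffin--Schaeffer conjecture.

\begin{corollary}\label{C1}
Let $\gamma\in\Q$ and $\lambda_{n+1}-\lambda_n\gg1$.
\begin{itemize}
\item[\rm(i)] Let $0<s<\frac23$, or assume {\rm(G$_1$)} and let $0<s<1$. If $\sum\lambda_n^{1-s}\psi_n^s/\log\lambda_n=\infty$, then $\cH^s(W)=\infty$.
\item[\rm(ii)] Assume {\rm(G$_1$)}. If $\sum\psi_n/(\log\lambda_n)^{1+\ve}=\infty$ for some $\ve>0$, then $W$ has full measure.
\end{itemize}
\end{corollary}

\begin{proof}[Proof modulo Theorems~\ref{T1} and \ref{T3}]
After shrinking by a constant factor, the intervals $I_{n,1}$ of level $k$ are at distance $\gg e^{-k}$ from one another. Summing over these $n$, we obtain $|L_k|\gg\sum\rho_n$ and $\cH^s_\infty(L_k)\gg\min\{e^{-sk},\sum\rho_n^s\}$. Since $e^{(1-s)k}/k\gg1$ for $s<1$, the relevant series \eqref{series} diverges.
\end{proof}

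\begin{rem}
The denominators in Corollary~\ref{C1} cannot be replaced by any function that is $o(\log\lambda_n)$. Indeed, let $\gamma=0$ and $0<s\le1$. Take blocks $\lambda=Q_j/d$ with $1\le d\le Q_j^{1/3}$, on which $\rho=\psi/\lambda$ is given by $Q_j\rho^s=2^{-j}$. Every solution from the $j$th block is within $\rho$ of $Q_j^{-1}\Z$, so $\cH^s(W)=0$. However, the block contributes $\gg2^{-j}\log Q_j$ to $\sum\lambda^{1-s}\psi^s$, and $Q_j$ may grow as fast as we wish. For integers the corresponding loss is at most of order $\log\log\lambda_n$.
\end{rem}

\subsection{Results for irrational shifts}

\begin{theorem}[Failure of the zero-one law]\label{T4}
Let $1,\beta,\gamma$ be linearly independent over $\Q$, and let $E\subset(0,\infty)$ be any Lebesgue measurable set. Then there are an increasing sequence of integers $q_n\ge2^n$ and numbers $\psi_n\in(0,\frac12)$ such that, with $\lambda_n=q_n+\beta$, we have $|W\triangle E|=0$.
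\end{theorem}

Every irrational $\gamma$ admits such a $\beta$. The inequality in Theorem~\ref{T4} reads $|(q+\beta)x-(a+\gamma)|<\psi(q)$ with $a,q\in\Z$. For rational $\beta$ and $\gamma$, this is the problem with congruence relations treated in \cite{BHV}.

\subsection{Open questions}

Our results stop short of a complete answer for rational shifts. We do not prove Theorem~\ref{T3} with $\ve=0$, and for $m\ge2$ we do not reach the range $m/(2m-1)\le s\le1$. It seems reasonable to expect that $S(f)$ is the correct series in these cases too.

\section{Preliminaries to the proofs of Theorems~\ref{T1}--\ref{T3}}

Until \S\ref{secT4} we write $\gamma=A/B$ with $B\ge1$ and $(A,B)=1$. Implied constants may depend on $\gamma$, $f$, $\ve$, the constants in (G$_m$), and a fixed number $T\ge1$. We use the prime number theorem in progressions, and the Brun--Titchmarsh bound $O(Y/\log Y)$ for the number of primes in an interval of length $Y\ge2$. We also use the inequality
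\begin{equation}\label{HT}
\sum_{n\le Y}g(n)\ll\frac Y{\log2Y}\sum_{n\le Y}\frac{g(n)}n\qquad(Y\ge1),
\end{equation}
which holds uniformly for multiplicative $g$ with $0\le g(p^i)\le2(3/2)^i$; see \cite[Theorem~III.3.5]{Ten}.

\subsection{Auxiliary statements}

\begin{lemma}\label{dilate}
Let $E$ be a union of intervals, and let $E'$ be the union of their concentric dilates by a factor $C\ge1$. Then $\ct(E')\le C\,\ct(E)$.
\end{lemma}

\begin{proof}
Replace an open cover of $E$ by the components of its union. By subadditivity this does not increase $\sum f(|J|)$. Each of the given intervals lies in one component, so the dilated components cover $E'$. Finally, $f(Cr)\le Cf(r)$.
\end{proof}

The next lemma says that, after removal of a small divisor, every integer lies in a set as thin as the primes. The idea of splitting an integer by the size of its prime factors goes back to Erd\H os; compare \cite{Shiu}.

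\begin{lemma}\label{factor}
Let $\eta>0$ and $X\ge2$. There is a set $\cB(X)\subset\N\cap[1,X]$ such that every positive integer $a\le X$ equals $db$ with $d\le X^\eta$ and $b\in\cB(X)$, and
\[
\#\big(\cB(X)\cap[1,Y]\big)\ll_\eta\frac Y{\log2Y}\quad(Y\ge1),\qquad\sum_{b\in\cB(X)}\frac1b\ll_\eta1 .
\]
\end{lemma}

\begin{proof}
Put $z_j=X^{2^{-j}}$, and fix $j_0$ with $\sum_{j\ge j_0}2^{-j/2}\le\eta$. Call an integer \emph{$j$-heavy} if it has more than $2^{j/2}$ prime factors in $(z_{j+1},z_j]$, counted with multiplicity. For $j\ge j_0$, let $\cB_j$ consist of the $j$-heavy $b\le X$ with no prime factor $\le z_{j+1}$. Let $\cB_*$ consist of the $b\le X$ with no prime factor $\le z_{j_0}$. Let $\cB(X)$ be the union of all these sets.

Given $a\le X$, let $j\ge j_0$ be the largest index for which $a$ is $j$-heavy, and put $j=j_0-1$ if there is none. Let $d$ be the largest divisor of $a$ composed of primes $\le z_{j+1}$. Then $d\le\prod_{i>j}X^{2^{-i/2}}\le X^\eta$ and $a/d\in\cB(X)$.

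Let $g_j$ be completely multiplicative, with $g_j(p)=0$ for $p\le z_{j+1}$ and $g_j(p)=\frac32$ otherwise. The indicator function of $\cB_j$ is at most $(2/3)^{2^{j/2}}g_j$, and that of $\cB_*$ is at most $g_{j_0-1}$. By Mertens' theorem, $\sum_{b\le X}g_j(b)/b\ll(\log X/\Log z_{j+1})^{3/2}\ll2^{3j/2}$. Both estimates follow on using \eqref{HT} and summing over $j$.
\end{proof}

We apply Lemma~\ref{factor} only with $X$ taken from the sequence $X_i=\exp(2^i)$.

\subsection{The convergence case}

Suppose that $S(f)<\infty$; no growth condition is needed here. Restrict $x$ to a compact subset of $(0,\infty)$. If $\|\lambda_nx-\gamma\|<\psi_n$ and $n$ is large, then $|B\lambda_nx-a|<B\psi_n$ for some positive integer $a\asymp\lambda_n$. Let $X$ be the least $X_i\ge\lambda_n^2$, so that $X\le\lambda_n^4$. Lemma~\ref{factor} with $\eta=\frac18$ gives $a=db$ with $d\le\sqrt{\lambda_n}$ and $b\in\cB(X)$. Then
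\[
\log(Bx)=\log b-\log(\lambda_n/d)+O(\rho_n).
\]
If $I_{n,d}$ has level $k$, then $e^k\le\lambda_n\le e^{2k+2}$ and $b\ll e^k$. So for given $k$ there are $O(1)$ possible $X$, and $O(e^k/k)$ possible $b$. By Lemma~\ref{dilate}, the points $\log(Bx)$ arising at level $k$ form a set of content $O(e^k\ct(L_k)/k)$. The limsup of these sets has content zero, and hence $\cH^f$-measure zero. As the logarithm is locally bi-Lipschitz, $\cH^f(W)=0$. This proves the convergence parts of Theorems~\ref{T1}--\ref{T3}.

\subsection{Reduction to prime numerators}

Define the decreasing sequence of open sets
\[
U_k:=\big\{\xi\in\R:\ \|\lambda_ne^\xi/B-\gamma\|<\psi_n\text{ for some $n$ with }\lambda_n\ge e^k\big\}.
\]
Their intersection is $U_\infty=\{\log(Bx):x\in W\}$. It suffices to study $U_\infty$ in $[-T,T]$, where $T\ge1$ is arbitrary.

\begin{lemma}\label{reduce}
Assume {\rm(G$_m$)} and $S_\ve(f)=\infty$, where $\ve\ge0$. Put $\delta=\kappa/4$. There are compact sets $K_k\subset[k-1,k+2]$ and a reduced residue class modulo $B$, whose set of primes we call $\cP$, with the following properties.
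\begin{itemize}
\item[\rm(a)] $K_k$ is a union of at most $e^{(m-2\delta)k}$ closed intervals $Q$, each with $|Q|\le e^{-k}$ and $f(|Q|)\ge e^{-(m+1-\delta)k}$.
\item[\rm(b)] $\sum_ke^kk^{-1-\ve}\,\ct(K_k)=\infty$.
\item[\rm(c)] Let $t\in K_k$, $p\in\cP$ and $h\in\N$ with $h\equiv1\pmod B$. If $\xi=\log(hp)-t$ lies in $[-T,T]$, then $\xi\in U_k$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $L_k^*$ be the union of the $I_{n,d}$ of level $k$ with $d\le\lambda_n^\eta$ and $(d,B)=1$. For these intervals $\lambda_n^{1-\eta}\le e^{k+1}$. We may therefore fix $\eta\in(0,\frac12)$ so small that there are at most $e^{(m-2\delta)k}$ of them for large $k$.

Take any $I_{n,d}$ of level $k\ge1$, and let $X$ be the least $X_i\ge e^{k+1}$. Then $d\le X\le\lambda_n^4$. By Lemma~\ref{factor} with parameter $\eta/4$, we can write $d=d'bb'$, where $d'\le\lambda_n^\eta$ is coprime to $B$, $b\in\cB(X)$, and $b'$ is composed of primes dividing $B$. Thus $I_{n,d}=I_{n,d'}-\log(bb')$. The level $l$ of $I_{n,d'}$ satisfies $k\le l\le2k+2$ and $|l-k-\log(bb')|<1$. Summing over the triples $b,b',l$ with these properties gives
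\[
\frac{e^k}{k^{1+\ve}}\ct(L_k)\ll\sum_{b,b',l}\frac1{bb'}\cdot\frac{e^l}{l^{1+\ve}}\ct(L_l^*).
\]
For given $l$ there are $O(1)$ possible $X$, and for given $l,b,b'$ there are $O(1)$ possible $k$. Since $\sum1/b$ and $\sum1/b'$ are bounded, it follows that $\sum_le^ll^{-1-\ve}\ct(L_l^*)=\infty$.

This series still diverges if we keep only the $d$ in a suitable reduced class $d_0$ modulo $B$. By Lemma~\ref{dilate}, it still diverges if we replace each $I_{n,d}$ by the concentric closed interval of radius $\frac14e^{-T}\rho_n$. Now discard finitely many levels, and all intervals $Q$ of level $k$ with $f(|Q|)<e^{-(m+1-\delta)k}$. The latter contribute at most $\sum e^{-\delta k}$. Let $K_k$ be the union of the remaining intervals of level $k$. Then (a) and (b) hold.

Let $\cP$ be the set of primes with $d_0p\equiv A\pmod B$. In (c), suppose that $t$ lies in the interval indexed by $(n,d)$, and put $x=e^\xi/B$. Then
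\[
|\lambda_nx-dhp/B|=\lambda_nx\,\big|1-e^{t-\log(\lambda_n/d)}\big|<\psi_n .
\]
Since $dhp/B\equiv\gamma\pmod1$ and $\lambda_n\ge e^k$, we get $\xi\in U_k$.
\end{proof}

\subsection{A criterion for infinite Hausdorff measure}\label{secsetup}

In Theorems~\ref{T1} and \ref{T2} we may rescale $f$ so that the lower bounds on it hold with constant $1$. The divergence parts reduce to the following statement. The passage from content to Hausdorff measure is in the spirit of \cite{MTP,He}, but we give a direct argument.

\begin{proposition}\label{key}
Assume the hypotheses of Theorem~\ref{T1} or Theorem~\ref{T2}, and let $S(f)=\infty$. Let $O\subset\R$ be an open set whose components $J$ satisfy $\sum f(|J|)<\infty$. Let $I\subset[-T,T]$ be an open interval with $|I\setminus O|>0$. Then $U_N\cap I\not\subset O$ for every $N$.
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{T1} and \ref{T2} modulo Proposition~\ref{key}]
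Suppose that $\cH^f(U_\infty\cap I_0)<\infty$ for a non-empty open interval $I_0\subset[-T,T]$. As $f(r)/r\to\infty$ when $r\to0$, we can cover $U_\infty\cap I_0$ by open intervals with finite $f$-sum and total length less than $|I_0|$. Let $O$ be the set of points having a neighbourhood that is covered up to a null set. Then $O$ is open, contains the union of the cover, and differs from it by a null set. By subadditivity, its components satisfy $\sum f(|J|)<\infty$.

The set $F=I_0\setminus O$ is non-empty and locally compact. Any open subinterval of $I_0$ that meets $F$ does so in positive measure. By Proposition~\ref{key}, each $U_N\cap F$ is open and dense in $F$. Baire's theorem gives a point of $U_\infty\cap F$, which contradicts $U_\infty\cap I_0\subset O$.
\end{proof}

Both cases of Proposition~\ref{key} start in the same way. Suppose that $U_N\cap I\subset O$, and put $\alpha=|I\setminus O|$. Take $K_k$ and $\cP$ from Lemma~\ref{reduce} with $\ve=0$. Frostman's lemma \cite[Lemma~3.1.1]{BP} states that a compact set $K\subset\R$ carries a measure $\nu$ with $\nu(\R)\asymp\ct(K)$ and $\nu(J)\le f(|J|)$ for all intervals $J$. After scaling down, we obtain measures $\nu_k$ on $K_k$ such that
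\begin{equation}\label{frost}
\nu_k(J)\le f(|J|)\ \text{ for all intervals }J,\qquad w_k:=\frac{e^k}k\nu_k(\R)\to0,\qquad\sum_kw_k=\infty .
\end{equation}
Let $\omega\in(0,1]$ and $\zeta\in(0,1)$ be parameters. Remove finitely many components of $O$, so that the family $\cJ$ of the remaining ones has $\sum_{J\in\cJ}f(|J|)<\zeta$. Choose a finite union $I'\subset I$ of compact intervals that avoids the removed components and has $|I'|\ge\alpha/2$. Finally, choose a finite set $\cK$ of levels with
\[
\omega\le\sum_{k\in\cK}w_k\le2\omega,
\]
where $\min\cK\ge N$ is as large as we please. Define measures
\[
\sigma_k(E):=\sum_{p\in\cP}\nu_k\{t:\ \log p-t\in E\cap I'\},\qquad\sigma:=\sum_{k\in\cK}\sigma_k .
\]
The prime number theorem in progressions gives $\sigma_k(\R)\gg\alpha w_k$ for large $k$. By Lemma~\ref{reduce}(c), $\sigma$ is carried by $U_N\cap I'$. Hence
\begin{equation}\label{mass}
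\sigma(\R)\gg\alpha\omega,\qquad\sigma\text{ is carried by }\bigcup_{J\in\cJ}J .
\end{equation}
Here and below, implied constants do not depend on $\omega$, $\zeta$, $I'$ or $\cK$. Also, by Brun--Titchmarsh, for any fixed $c>0$ and any interval $J$,
\begin{equation}\label{BT}
\sigma_k(J)\ll_cw_kr\qquad\text{whenever }|J|\le r\text{ and }r\ge e^{-(1-c)k}.
\end{equation}

\section{Proof of Theorem~\ref{T1}}

\subsection{An expansion lemma}

For dense sequences we have no useful overlap estimate, and we argue combinatorially instead. A point $t$ gives rise to about $e^t/t$ points $\log p-t$ in $[-T,T]$. The next lemma shows that, apart from a negligible error, short intervals capture these points for at most $m$ primes each on average. It is essential that the loss is only a constant. The proof counts non-backtracking walks, as in the Moore bound of graph theory.

\begin{lemma}[Expansion lemma]\label{expand}
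Let $m\in\N$, $0<\delta<1$ and $0<s<m/(2m-1)$. There is $c\in(0,1)$ such that the following holds for all large $j$. Let $V$ be a finite set of reals with
\[
t\ge\frac j{m+1-\delta}-1\quad(t\in V),\qquad\sum_{t\in V}e^t\le e^{(1+2c)j}.
\]
Let $\cJ'$ be a finite family of disjoint intervals in $[-T,T]$, of length at most $r:=e^{-j/s}$. Then
\[
\#\{(J,p):\ J\in\cJ',\ \log p-t\in J\text{ for some }t\in V\}\le m\,\#\cJ'+e^{(1-c)j}.
\]
\end{lemma}

\begin{proof}
Choose $0<b\le\delta/(2m+2)$ with $(1+b)(2m-1)/m\le1/s$, and put $c=b/(3m+3)$. For each pair $(J,p)$ being counted, choose one suitable $t$ and join it to $J$ by an edge labelled $p$. The edges at a vertex $J$ have distinct labels. So do the edges at a vertex $t$, because the intervals are disjoint.

Repeatedly delete any $J$ of degree at most $m$, and any $t$ of degree at most $e^{t-3cj}$. This removes at most $m\,\#\cJ'+e^{(1-c)j}$ edges. Suppose for a contradiction that some edge survives, and let $t_0$ be the \emph{largest} surviving element of $V$.

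We define a random walk $t_0,J_1,t_1,J_2,\dots$ in the surviving graph. From $t_{i-1}$, follow an edge chosen uniformly among those whose label $p_i$ is not one of $p'_1,\dots,p'_{i-1}$. From the vertex $J_i$ so reached, follow the edge with the smallest label $p_i'$ that is not one of $p_1,\dots,p_i$, and call its endpoint $t_i$. The degree bounds make this possible for all $i\le m$. Stop at the first $\ell\ge1$ with
\[
t_0+\dots+t_\ell\ge(1+b)j .
\]
For large $j$, the lower bound on the elements of $V$ ensures that $\ell\le m$.

If $\ell\ge2$, then $t_0+\dots+t_{\ell-1}<(1+b)j$, and $t_0$ is the largest of these $\ell$ terms. So in all cases
\[
e^{t_1+\dots+t_{\ell-1}}\le Y:=e^{(1+b)(m-1)j/m},\qquad\text{where }\ rY\le e^{-(1+b)j}.
\]
The integers $a=p_1\cdots p_\ell$ and $a'=p'_1\cdots p'_\ell$ are coprime. Both $\log p_i-t_{i-1}$ and $\log p'_i-t_i$ lie in $J_i$. Hence $a\asymp e^{t_0+\dots+t_{\ell-1}}$ and, writing $t=t_\ell$,
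\begin{equation}\label{walk}
e^{(1+b)j-t}\ll a\ll e^{t_0}Y,\qquad\frac{a'}a=e^{t-t_0}\big(1+O(r)\big).
\end{equation}
A given walk has probability at most $\prod_{i\le\ell}2e^{3cj-t_{i-1}}\ll e^{3mcj}/a$. It is determined by $(p_1,\dots,p_\ell)$, so at most $m!$ walks have the same $a$. Therefore
\[
1\ll e^{3mcj}\sum_{t\in V}\ \sum_{(a,a')}\frac1a,
\]
where the inner sum is over the coprime pairs satisfying \eqref{walk}.

Distinct reduced fractions with denominators in $[Z,2Z]$ differ by at least $(2Z)^{-2}$. So $O(1+rZ^2e^{t-t_0})$ of these pairs have $a\in[Z,2Z]$. Summing over dyadic $Z$, we see that the inner sum is
\[
\ll e^{t-(1+b)j}+rYe^t\ll e^{t-(1+b)j}.
\]
Thus $1\ll e^{(3mc+2c-b)j}=e^{-cj}$, which is false for large $j$.
\end{proof}

\subsection{Proof of Proposition~\ref{key} in the setting of Theorem~\ref{T1}}

Use the construction of \S\ref{secsetup} with $\omega=1$, and take $c$ from Lemma~\ref{expand}. For $j\ge0$ let
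\[
\cJ_j:=\{J\in\cJ:\ e^{-j-1}<f(|J|)\le e^{-j}\}.
\]
This family is finite, and its members have length at most $e^{-j/s}$. Fix $J\in\cJ_j$. We divide the levels into three ranges.

\emph{Low levels.} If $\sigma_k(J)>0$, then $J\cap I'$ meets $\log p-Q$ for some $p\in\cP$ and some interval $Q$ of $K_k$. Since $|Q|\le e^{-k}$ and $k$ is large, $\log p-Q$ lies in $I$, and hence in $U_N\cap I\subset O$. Being connected, it lies in $J$. By Lemma~\ref{reduce}(a), this forces $k\ge j/(m+1-\delta)$. So lower levels contribute nothing.

\emph{High levels.} By \eqref{BT} with $r=e^{-j}$, the levels $k>(1+c)j$ contribute $O(e^{-j})=O(f(|J|))$ to $\sigma(J)$.

\emph{Middle levels.} Let $\cK_j=\{k\in\cK:\ j/(m+1-\delta)\le k\le(1+c)j\}$. This set is empty unless $j\ge\frac12\min\cK$, so we may assume that $j$ is large. The measure $\nu=\sum_{k\in\cK_j}\nu_k$ has no atoms, and $\nu(E)\le5f(|E|)$ for intervals $E$ of length at most $1$.

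We replace $\nu$ by a finite set. Choose $\theta\in(0,1)$ uniformly at random. Let $V$ consist of the points
\[
\min\{t:\ e^j\nu((-\infty,t])=\theta+i\}\qquad(i=0,1,2,\dots;\ \theta+i\le e^j\nu(\R)).
\]
They lie in the support of $\nu$. An interval $[k,k+1]$ contains $O(1+ke^{j-k})$ of them, so
\[
\sum_{t\in V}e^t\ll e^{(1+c)j}+j^2e^j .
\]
Thus Lemma~\ref{expand} applies to $V$ and the intervals $J\cap[-T,T]$ with $J\in\cJ_j$.

An interval $E$ meets $V$ with probability at least $\min\{1,e^j\nu(E)\}$. For $E=\log p-(J\cap[-T,T])$, this is at least $\frac15e^j\nu(E)$. Taking expectations in Lemma~\ref{expand} gives
\[
\sum_{J\in\cJ_j}\sum_{k\in\cK_j}\sigma_k(J)\le5e^{-j}\big(m\,\#\cJ_j+e^{(1-c)j}\big)\ll\sum_{J\in\cJ_j}f(|J|)+e^{-cj}.
\]

Combining the three ranges with \eqref{mass}, we obtain
\[
\alpha\ll\sum_{J\in\cJ}\sigma(J)\ll\zeta+\sum_{j\ge\frac12\min\cK}e^{-cj}.
\]
This is false if $\zeta$ is small and $\min\cK$ is large. The proof of Theorem~\ref{T1} is complete.\qed

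\section{Proofs of Theorems~\ref{T2} and \ref{T3}}

In this section $m=1$, and we put $\tau_k=e^{-(2-\delta)k}$ and $D=B+1$.

\subsection{Overlap estimates}

Let $N(t,t',\tau)$ be the number of pairs of primes $p\ne p'$ such that $\log p-t$ and $\log p'-t'$ lie in $[-T-2,T+2]$ and differ by at most $\tau$. Sieve bounds for overlaps of this kind follow Pollington and Vaughan \cite{PV} and Harman \cite{Har97}. The averaging over scales in (ii) adapts an idea from \cite{ALMTZ}. We average over a common factor of the numerators rather than over the radii.

\begin{lemma}\label{overlap}
Let $t$ be large, $t'\ge t$ and $e^{-(2-\delta/2)t}\le\tau\le1$.
\begin{itemize}
\item[\rm(i)] If $t'\ge3t$, then $N(t,t',\tau)\ll\tau e^{t+t'}/(tt')$.
\item[\rm(ii)] For any integer $R\ge0$ with $D^R\le t$,
\[
\sum_{h\in\{1,D,\dots,D^R\}}h^2N(t-\log h,\,t'-\log h,\,\tau)\ll(R+\log t)\frac{\tau e^{t+t'}}{tt'}.
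\]
\end{itemize}
\end{lemma}

\begin{proof}
Write $N_h=N(t-\log h,t'-\log h,\tau)$ and $\Delta=\tau e^{t+t'}$, so that $\Delta\ge e^{\delta t/2}$. There are $O(e^t/(ht))$ choices of $p$, and each confines $p'$ to an interval of length $O(\tau e^{t'}/h)$. If $\tau e^{t'}\ge e^{\delta t'/24}$, then Brun--Titchmarsh gives $h^2N_h\ll\Delta/(tt')$. This covers the case $t'\ge3t$. So we may assume that $t'<3t$ and $\tau e^{t'}<e^{\delta t/8}$.

Put $\theta=e^{t'-t}\ge1$. For a suitable constant $C$, the pairs counted by $N_h$ lie in $h^{-1}\cR$, where
\[
\cR=\{(a,a')\in\R^2:\ |a|\le Ce^t,\ |a'-\theta a|\le C\tau e^{t'}\}.
\]
Let $\mu$ be the least number such that $\mu\cR$ contains a non-zero integer vector $(u,v)$. This vector is primitive, and $\mu\ll\Delta^{-1/2}\le e^{-\delta t/4}$ by Minkowski's theorem. Hence $|v-\theta u|<1$, and so $uv\ne0$. Moreover $|u|<p$ and $|v|<p'$ for every pair counted, since $p\gg e^t/t$ and $p'\gg e^{t'}/t$. Put $q=|uv|$. It follows that $n=up'-vp$ is non-zero and coprime to $q$. Also $|n|\le H/h$ for some $H\asymp\mu\Delta$.

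Fix $n$. The integer points of $h^{-1}\cR$ on the line $ua'-va=n$ have the form $(a_0+iu,a_0'+iv)$, where $i$ lies in an interval of length $2/(h\mu)\gg e^{\delta t/5}$. We sieve by the primes up to $e^{\delta t/20}$. Each of them excludes at least one residue class of $i$, and exactly two if it does not divide $qn$. The standard upper bound sieve \cite[Theorem~2.2]{HR} shows that both coordinates are prime for
\[
\ll\frac1{h\mu t^2}\cdot\frac{q|n|}{\varphi(q|n|)}
\]
of the relevant $i$. Let $g(n)=n/\varphi(n)$ if $(n,q)=1$, and $g(n)=0$ otherwise. Then
\begin{equation}\label{Nh}
h^2N_h\ll\frac\Delta{t^2}\cdot\frac q{\varphi(q)}\cdot\frac hH\sum_{1\le n\le H/h}g(n).
\end{equation}
As $\log q\ll t$, the sum of the reciprocals of the prime factors of $q$ exceeding $t$ is bounded. Hence, by Mertens' theorem,
\begin{equation}\label{mert}
\sum_{n\le Y}\frac{g(n)}n\ll\frac{\varphi(q)}q\log Y\qquad(Y\ge t).
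\end{equation}
By \eqref{HT} and \eqref{mert}, each $h$ with $H/h\ge t$ contributes $O(\Delta/t^2)$ in \eqref{Nh}. For the other $h$, summing a geometric series gives
\[
\sum_{h:\ H/h<t}\ \frac hH\sum_{n\le H/h}g(n)\le2\sum_{n\le t}\frac{g(n)}n .
\]
By \eqref{mert}, these $h$ contribute $O(\Delta t^{-2}\log t)$ in total.
\end{proof}

\subsection{Proof of Proposition~\ref{key} in the setting of Theorem~\ref{T2}}

We first choose the measures $\nu_k$ with more care. The content of $K_k\cap(-\infty,y]$ is continuous in $y$. We may therefore truncate the sets $K_k$ so that $e^k\ct(K_k)/k$ tends to zero and still has divergent sum. Each $K_k$ remains a union of at most $e^{(1-2\delta)k}$ intervals; the lower bound on their lengths is not needed here. For large $k$, an efficient cover of $K_k$ uses only intervals of length at most $e^{-k/2}$. The hypothesis on $f$ then gives $\ct(K_k)\gg|K_k|\log k$.

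Let $\nu_k$ be a Frostman measure on $K_k$ with $\nu_k(\R)\asymp\ct(K_k)$. For a small constant $c_1>0$, let $\cQ_k$ be the family of maximal dyadic intervals $Q$ with
\[
|Q|\ge\tau_k,\qquad\nu_k(Q)\ge c_1|Q|\log k .
\]
By maximality, $\nu_k(Q)\asymp|Q|\log k$ for $Q\in\cQ_k$. Considering the dyadic intervals of the smallest admissible length, we see that the mass outside the intervals of $\cQ_k$ is at most
\[
c_1\big(|K_k|+4\tau_ke^{(1-2\delta)k}\big)\log k\le\tfrac12\nu_k(\R)+O\big(e^{-(1+\delta)k}\log k\big).
\]
So \eqref{frost} still holds after restricting $\nu_k$ to these intervals. We carry out the construction of \S\ref{secsetup} with the restricted measures.

A \emph{piece} is an interval $\log p-Q$ that meets $I'$, indexed by $p\in\cP$, $k\in\cK$ and $Q\in\cQ_k$. It contributes mass at most $\nu_k(Q)$ to $\sigma$. Delete the piece $\log p-Q$ if it lies within distance $|Q'|$ of a piece $\log p'-Q'$ with $p'\ne p$ and $|Q'|\ge|Q|$.

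Let $Q\in\cQ_k$ and $Q'\in\cQ_l$, with $|Q'|\ge|Q|$. Apply Lemma~\ref{overlap}(ii) with $R=0$ to their centres, taking $\tau=2|Q'|\ge\max\{\tau_k,\tau_l\}$. The pair $Q,Q'$ causes
\[
\ll|Q'|\,\frac{e^{k+l}}{kl}\log l\ll\nu_l(Q')\frac{e^{k+l}}{kl}
\]
deletions. The total mass deleted is therefore $O\big((\sum_{k\in\cK}w_k)^2\big)=O(\omega^2)$. Fix $\omega$ to be a small multiple of $\alpha$. By \eqref{mass}, the part $\sigma'$ of $\sigma$ that comes from the surviving pieces has mass $\gg\alpha\omega$.

We claim that $\sigma'(J)\ll f(|J|)$ for every $J\in\cJ$. There are three kinds of surviving pieces that meet $J$.
\begin{itemize}
\item Those of length at least $|J|$ all have the same prime $p$. They contribute at most $\sum_k\nu_k(\log p-J)\le5f(|J|)$.
\item Those of level $k>2\log(1/|J|)$ contribute $O(|J|)$, by \eqref{BT}.
\item The others lie in the concentric dilate $3J$. They have bounded overlap, since surviving pieces with different primes are disjoint. Each has mass $\ll|Q|\Log\Log(1/|J|)$, so together they contribute $\ll|J|\Log\Log(1/|J|)\le f(|J|)$.
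\end{itemize}
This proves the claim. Summing over $J\in\cJ$ gives $\alpha\omega\ll\zeta$, which is false for small $\zeta$. The proof of Theorem~\ref{T2} is complete.\qed

\subsection{Proof of Theorem~\ref{T3}}

We may assume that $\ve\le\frac12$. Apply Lemma~\ref{reduce} with $f(r)=r$, so that $K_k$ is a union of intervals of length at least $\tau_k$. Group the levels into blocks $5^i\le k<5^{i+1}$. Keep only the blocks with $i$ of one parity, chosen so that the series in Lemma~\ref{reduce}(b) still diverges. Given a large $N$, choose a finite set $\cK$ of such levels $k\ge N$, and numbers $\theta_k\in[0,1]$, such that
\[
w_k:=\theta_ke^kk^{-1-\ve}|K_k|\qquad\text{satisfy}\qquad\sum_{k\in\cK}w_k=1 .
\]
Let $R_i$ be the largest integer with $D^{R_i}\le5^{i\ve}$. For the $i$th block we shall choose one $h\in\{1,D,\dots,D^{R_i}\}$, and put $h_k=h$ throughout the block. On $[-T,T]$ define
\[
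G_N(\xi):=\sum_{k\in\cK}c_k\sum_{p\in\cP}\mathbf 1_{K_k}\big(\log(h_kp)-\xi\big),\qquad c_k:=\theta_kh_kk^{-\ve}\le1 .
\]
By Lemma~\ref{reduce}(c), $G_N$ vanishes outside $U_N$. By the prime number theorem in progressions, $\int G_N\ll1$, and there is $c_0>0$ such that
\begin{equation}\label{equi}
\liminf_{N\to\infty}\int_IG_N\ge c_0|I|\qquad\text{for every interval }I\subset[-T,T].
\end{equation}

We show that $\int G_N^2\ll1$ for a suitable choice of the $h_k$. Given $p$ and $\xi$, only $O(1)$ levels contribute to $G_N(\xi)$. So the terms of $\int G_N^2$ with $p=p'$ are $\ll\int G_N\ll1$. Now take $k\le l$, and use
\[
\mathbf 1_{K_k}(y)\le\tau_k^{-1}\big|K_k\cap[y-\tau_k,y+\tau_k]\big|.
\]
This bounds the terms with levels $k,l$ and $p\ne p'$ by
\begin{equation}\label{off}
\frac{c_kc_l}{\tau_k}\int_{K_k}\int_{K_l}N(t-\log h_k,\,t'-\log h_l,\,\tau_k)\,dt'\,dt .
\end{equation}
If $k$ and $l$ lie in different blocks, then $l>5k$, and \eqref{off} is $O(w_kw_l)$ by Lemma~\ref{overlap}(i). If both lie in the $i$th block, then $R_i\gg\log k$. By Lemma~\ref{overlap}(ii), the average of \eqref{off} over the $R_i+1$ choices of $h$ is then $O(w_kw_l)$. In each block, choose $h$ so that the sum of \eqref{off} over the pairs in that block is at most its average. This gives $\int G_N^2\ll1$.

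To finish, we use a weighted form of the principle in \cite{BHV} that quasi-independence and equidistribution together give full measure. A subsequence of $(G_N)$ converges weakly in $L^2[-T,T]$ to a function $G$. By \eqref{equi}, $G\ge c_0$ almost everywhere. On the other hand, $G$ vanishes almost everywhere outside each $U_N$. Hence $U_\infty$ has full measure in $[-T,T]$.\qed

\section{Proof of Theorem~\ref{T4}}\label{secT4}

We first approximate $E\times\R/\Z$ by finitely many strips around lines. We then reproduce each strip with denominators $q+\beta$. The second step develops the counterexamples of Duffin and Schaeffer \cite{DS} and Ram\'irez \cite{Ram}. Primes in Bohr sets are used for a related purpose in \cite{HesRam}. We may assume that $E$ is a Borel set.

\subsection{A family of strips}

Put $\pi_x(s,t)=t-sx$, which is an orthogonal projection up to scaling. Falconer's theorem on prescribed projections \cite{Fal} states the following. Given a measurable family of subsets of the lines through the origin, there is a Borel set in the plane whose projection to almost every line differs from the given subset by a null set. In particular, there is a Borel set $F\subset\R^2$ such that, for almost every $x>0$, the set $\pi_x(F)$ has full measure if $x\in E$ and is null if $x\notin E$.

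\begin{lemma}\label{strips}
Let $T\ge1$ and $\ve>0$, and put $\widehat E=(E\cap[0,T])\times\R/\Z$. There are $w\in(0,\ve)$ and finitely many points $(s_i,t_i)\in\R^2$ such that the sets
\[
Z(r):=\{(x,y)\in[0,T]\times\R/\Z:\ \|y+s_ix-t_i\|<r\text{ for some }i\}
\]
satisfy $|\widehat E\setminus Z(w)|<\ve$ and $|Z(5w)\setminus\widehat E|<\ve$.
\end{lemma}

\begin{proof}
For almost every $(x,y)\in(E\cap[0,T])\times[0,1]$ there is $(s,t)\in F$ with $y=t-sx$. By the Jankov--von Neumann selection theorem, $(s,t)$ can be chosen to depend measurably on $(x,y)$. By Lusin's theorem, this choice is continuous on a compact set that omits measure less than $\ve$. Let $F_0\subset F$ be the image of that compact set.

For almost every $x\in[0,T]\setminus E$, the set $\pi_x(F_0)$ is compact and null. So the measure of its $5w$-neighbourhood modulo $1$ tends to zero with $w$. By bounded convergence, we may fix $w<\ve$ such that the integral of this measure over $[0,T]\setminus E$ is less than $\ve$. Now take the $(s_i,t_i)$ to be a finite $w/(2T+2)$-dense subset of $F_0$.
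\end{proof}

\subsection{Construction of the denominators}

Fix $T\ge1$ and $\ve\in(0,\frac14]$, and apply Lemma~\ref{strips}. By Vinogradov's theorem, $(p\vartheta)$ is uniformly distributed modulo $1$ for every irrational $\vartheta$. By Weyl's criterion and the linear independence of $1,\beta,\gamma$, the points $(p\beta,p\gamma)$ are uniformly distributed in $\R^2/\Z^2$. Hence, for each $i$, a positive proportion of the primes $p$ admit integers $k_p,l_p$ with
\[
|k_p+p\beta-s_i|<w/T,\qquad|l_p+p\gamma-t_i|<w .
\]
The sum of the reciprocals of these primes diverges. We can therefore choose pairwise disjoint finite sets $\cD_i$ of such primes with
\[
\prod_{p\in\cD_i}\Big(1-\frac1p\Big)<\ve .
\]
Let $M$ be the product of all the chosen primes. By the Chinese Remainder Theorem, there are arbitrarily large integers $Q$ such that all the numbers
\[
q(p):=\frac{Q+k_p}p\qquad(p\mid M)
\]
are integers. For large $Q$ they are distinct and large. Assign the radius $3w/p$ to $q(p)$, and put
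\[
E_Q:=\big\{x\in[0,T]:\ \|(q(p)+\beta)x-\gamma\|<3w/p\ \text{ for some }p\mid M\big\}.
\]
For $p\in\cD_i$ and $x\in[0,T]$ we have
\begin{equation}\label{sim}
\Big|\,p\big((q(p)+\beta)x-\gamma\big)-(Qx+s_ix-t_i+l_p)\Big|<2w .
\end{equation}
This has two consequences.
\begin{itemize}
\item[(1)] If $x\in E_Q$, then $(x,Qx)\in Z(5w)$.
\item[(2)] Suppose that $|Qx+s_ix-t_i-a|<w$ for an integer $a$, and that $p\mid a+l_p$ for some $p\in\cD_i$. Then $x\in E_Q$.
\end{itemize}

The hypothesis of (2) says that $(x,Qx)$ lies in a certain finite union $Z'$ of polygons in $[0,T]\times\R/M\Z$, which does not depend on $Q$. Consider a point of $Z(w)$ in the $i$th strip. As we run through its $M$ lifts to $[0,T]\times\R/M\Z$, the integer $a$ takes every value modulo $M$. So the proportion of these lifts that lie outside $Z'$ is less than $\ve$.

As $Q\to\infty$, the curve $x\mapsto(x,Qx)$ equidistributes in $[0,T]\times\R/M\Z$. This remains true when $x$ is restricted to a fixed measurable set, as one sees by approximating that set by finite unions of intervals. Thus (1), (2) and Lemma~\ref{strips} give
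\[
\limsup_{Q\to\infty}|E_Q\setminus E|<\ve,\qquad\limsup_{Q\to\infty}\big|(E\cap[0,T])\setminus E_Q\big|<\ve+T\ve .
\]

Carry out this construction with $T=j$ and $\ve=4^{-j}$, for $j=1,2,\dots$. At stage $j$, take $Q$ so large that $E_Q$ differs from $E\cap[0,j]$ in measure less than $(j+2)4^{-j}$. Take it also so large that the new integers $q(p)$ exceed all earlier ones, and that the combined increasing list satisfies $q_n\ge2^n$. (If $E$ is null, the list may be finite; in that case take $q_n=2^{n+n_0}$ and $\psi_n=4^{-n}$ instead, with $n_0$ large.) Since $\sum(j+2)4^{-j}<\infty$, the convergence Borel--Cantelli lemma applies. Almost every $x\in E$ has a solution at all but finitely many stages, and almost every $x\notin E$ has a solution at only finitely many stages. Hence $|W\triangle E|=0$.\qed

\end{document}
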